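# One-particle entanglement of weakly interacting lattice fermions without a fitted cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-particle entanglement entropy of the $J$-$V$ chain of spinless fermions has so far been described by bosonization, with an interaction cutoff fitted to numerical data. Here we derive its weak-coupling behavior directly on the lattice, with error bounds and no free parameter. In the ground state, a fraction $(2\ln2-1)V^2/(2\pi^2J^2)$ of the fermions lies outside the Fermi sea at leading order, and we obtain their momentum distribution in closed form. After a quench from free fermions, we use the conserved charges of the chain to prove that this fraction remains of order $V^2$ at all times. In the steady state it is twice the ground-state value at leading order. No statistical ensemble is assumed. The resulting von Neumann and Rényi entropies fix the weak-coupling cutoff to be $\varepsilon_0\approx0.808$, and they explain why the same cutoff works in and out of equilibrium.

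## I. Introduction

The entanglement between one fermion and the remaining $N-1$ is determined by the one-particle reduced density matrix (1-RDM). Its Rényi entropies scale as $S_\alpha\simeq\ln N+A_\alpha$, where $A_\alpha$ vanishes for a Slater determinant and measures the correlations created by interactions [1,2]. Closely related quantities are now used to quantify fermionic non-Gaussianity [3].

Thamm *et al.* [4] computed $A_\alpha$ numerically for the half-filled $J$-$V$ chain, in the ground state and after an interaction quench. They matched both data sets to Luttinger liquid theory [5] with a single fitted cutoff, $\varepsilon=0.84$. Later work on finite-size scaling [6] and on the two-particle density matrix [7] fixes the cutoff in the same way. In these studies, both the value of the cutoff and its validity after the quench are empirical.

Perturbation theory suggests an explanation. Moeckel and Kehrein [8] showed that a weak quench doubles the second-order correction to the momentum distribution. Their expansion describes a prethermal plateau [9], and does not control arbitrarily long times. Rigorous weak-coupling methods cover ground states of one-dimensional chains [10] and low-energy states of the dilute Fermi gas [11], but not this steady state. Energy conservation is also insufficient, since it allows a thermal state with a density of excitations of order $|V|$.

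We now summarize our results. Let $\nu$ be the fraction of fermions outside the Fermi sea, and define

$$\nu_0=\frac{2\ln 2-1}{2\pi^2}\Big(\frac VJ\Big)^2 .\tag{1}$$

In the ground state, $\nu=\nu_0+O(|V/J|^{2+\kappa})$ for some $\kappa>0$. With an error of the same form,

$$A_{\alpha>1}=\frac{\alpha}{\alpha-1}\,\nu_0,\qquad A_1=\nu_0\Big(1+\ln\frac{4J^2}{V^2}\Big)-\frac{V^2}{4J^2}\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,g\ln g ,\tag{2}$$

where $g(k)$ is given in Eq. (10). After the quench, $\nu\le C(V/J)^2$ uniformly in time. Every steady state has $\nu=2\nu_0+O(|V/J|^{2+\kappa})$, and the doubling holds in each momentum interval separately. Matching these results to bosonization gives

$$\frac{1-e^{-\pi\varepsilon_0}}{\pi\varepsilon_0}+E_1(\pi\varepsilon_0)=2\ln2-1,\qquad\varepsilon_0\approx0.808,\tag{3}$$

with $E_1$ the exponential integral.

To our knowledge, the new contributions are i) the closed forms in Eqs. (1)–(3) and (10); and ii) a proof that the prethermal doubling persists in the true steady state of this interacting lattice model.

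There are two limitations. All statements are asymptotic in $V/J$. Also, the steady-state entropy is determined at any fixed momentum resolution, while at infinite resolution we obtain upper and lower bounds that differ by a factor of two.

Section II defines the model, and Section III evaluates the second-order 1-RDM. Section IV constructs the charges that control the Fermi points. Sections V and VI treat the ground state and the quench, Section VII compares with bosonization, and Section VIII concludes.

## II. Model and States

We consider $N$ fermions on a ring of $L=2N$ sites, with periodic boundary conditions for odd $N$ and antiperiodic ones for even $N$. Setting $2J=1$, $\Delta=V/2J$ and $z_j=c_j^\dagger c_j-\frac12$, the Hamiltonian is, up to a constant,

$$H=H_0+\Delta W,\qquad H_0=-\tfrac12\sum_j(c^\dagger_{j+1}c_j+\text{h.c.}),\qquad W=\sum_jz_jz_{j+1}.\tag{4}$$

By a state we mean an $L\to\infty$ limit of local expectation values, taken along a subsequence if necessary. We use three kinds:

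i) The *ground state* is the limit of the ground states of $H$.

ii) A *post-quench state* is a limit of states $e^{-iHt}|0\rangle$, or of their mixtures over $t$, where $|0\rangle$ is the Fermi sea. The times may depend on $L$ arbitrarily.

iii) A *steady state* is a stationary post-quench state. This includes the infinite-time average, taken either before or after $L\to\infty$.

All of these are translation invariant, number conserving and particle-hole symmetric.

Write $\int_k=\int_{-\pi}^\pi dk/2\pi$. Let $b_k=c_k$ for $|k|>\pi/2$ and $b_k=c_k^\dagger$ otherwise. These excitations have energy $e(k)=|\cos k|$ and occupation $m(k)=m(\pi-k)\in[0,1]$, and $\nu=\int_km$. As in the field theory of Ref. [4], the entropies are those of the limiting momentum distribution:

$$A_1=\int_k\mathcal H(m),\qquad A_\alpha=\frac1{1-\alpha}\ln\int_k\big[m^\alpha+(1-m)^\alpha\big],\tag{5}$$

where $\mathcal H(m)=-m\ln m-(1-m)\ln(1-m)$.

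We denote Fermi-sea averages by $\langle\cdot\rangle_0$ and set $\delta\langle O\rangle=\langle O\rangle-\langle O\rangle_0$. The operator norm is $\|O\|$, and $\|O\|_*=\langle O^\dagger O\rangle^{1/2}$. The symbol $\lesssim$ omits absolute constants, and the exponent $\kappa>0$ may decrease from line to line.

The small parameter in our estimates is

$$\eta=|\Delta|+\sqrt\nu .$$

None of the above states has more energy than $|0\rangle$, so $\int_ke\,m\le|\Delta|/2$. Hence $\eta\to0$ uniformly as $\Delta\to0$.

For $b(f)=\int_kf(k)b_k$, we have $\|b(f)\|=\|f\|_2$ and $\|b(f)\|_*\le\eta\|f\|_\infty$. Any factor of a normal-ordered product can be anticommuted to the outside. Therefore, for any $i$,

$$\big|\langle{:}b^{(\dagger)}(f_1)\cdots b^{(\dagger)}(f_n){:}\rangle\big|\le\eta\,\|f_i\|_\infty\prod_{j\ne i}\|f_j\|_2.\tag{6}$$

If both creators and annihilators occur, one of each can be treated in this way, giving $\eta^2$. Number and momentum conservation also imply $\langle b(f)b(f')\rangle=0$.

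## III. 1-Particle Reduced Density Matrix at Second Order

Acting on $|0\rangle$, the interaction creates two holes at $x\pm u$ and two particles at $\pi+x\pm w$, where $|u|,|w|<\pi/2-|x|$. Up to a sign and a factor $1/L$, the matrix element is $v$, and the excitation energy is $E$:

$$v=4\sin u\sin w,\qquad E=2\cos x\,(\cos u+\cos w).\tag{7}$$

Formal perturbation theory gives $m=\Delta^2g$. For any test function $f$,

$$\int_kf\,g=\frac1{16\pi^3}\int dx\,du\,dw\,\frac{v^2}{E^2}\sum_{i=1}^4f(k_i),\tag{8}$$

where the $k_i$ are the four momenta. We define $g_t$ by inserting the factor $4\sin^2(Et/2)$ into this integral, as in Ref. [8]. Then $0\le g_t\le4g$, and the Riemann–Lebesgue lemma gives $g_t\to2g$ in $L^1$ as $t\to\infty$.

For $f=1$, the $x$ integral equals $2\cot\max(|u|,|w|)$. With $y=\cos\max(|u|,|w|)$,

$$\int_kg=\frac{16}{\pi^3}\int_0^{\pi/2}\!dw\,\sin^2w\int_0^{\cos w}\!\frac{y\,dy}{(y+\cos w)^2}=\frac{2(2\ln2-1)}{\pi^2}.\tag{9}$$

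Thus $\Delta^2\int_kg=\nu_0$.

The full function is evaluated in Appendix A. For $|k|<\pi/2$,

$$\pi^2g(k)=\ln\frac2{\cos k}+F'(k)-2\pi\cos k+\Big(\frac{5\pi^2}{12}-k^2\Big)\cos2k+2F(k)\sin2k,\tag{10}$$

$$F(k)=\int_0^k\frac{\pi/2-y\sin y}{\cos y}\,dy,$$

and $g(\pi-k)=g(k)$. Integrating Eq. (10) reproduces Eq. (9). It also gives $\int_ke\,g=4/(3\pi^3)-1/(18\pi)$, which is minus the $\Delta^2$ coefficient of the Bethe ansatz ground-state energy per site.

The function $g$ diverges logarithmically at the Fermi points, and $g_t$ comes from a finite-time expansion. The next three sections control both problems.

## IV. Conserved Charges and the Fermi Points

### A. Construction of the charges

Transfer-matrix charges are a standard tool for quenches [12], and their quasilocality is known to be tied to an inversion relation [13]. We need them in a form that can be estimated in operator norm.

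Pass to spins using $c_j=\sigma_j^-\prod_{l>j}(-2z_l)$, and add an auxiliary spin $\mathrm A$. For $0<\varphi<\pi$, let $r=\cos\varphi$ and $s=\sin\varphi$, and define the unitary gates

$$U_j=\exp\big[i\varphi(\sigma_{\rm A}^+\sigma_j^-+\text{h.c.})+i(\pi+\theta)z_{\rm A}z_j\big],\qquad\sin\frac\theta2=\Delta r.\tag{11}$$

These are six-vertex matrices with weights $a=e^{i(\pi+\theta)/4}$, $b=r/a$ and $c=is/a$. Since $(a^2+b^2-c^2)/2ab=-\Delta$, the transfer matrix $T=\mathrm{tr}_{\rm A}M_L$, with $M_j=U_j\cdots U_1$, commutes with $H$ [14].

A two-spin calculation gives

$$U_j^\dagger\sigma_{\rm A}^-U_j=2ir\,z_je^{i\theta z_j}\sigma^-_{\rm A}+s\,e^{i\theta z_{\rm A}}\sigma_j^- .$$

The canonical fermions $d_j=M_{j-1}^\dagger\sigma_{\rm A}^-M_{j-1}\prod_{l\ge j}(-2z_l)$ therefore obey

$$d_{j+1}=-ir\,e^{i\theta z_j}d_j+s\,e^{i\theta\zeta_j}c_j,\qquad\zeta_j=d_j^\dagger d_j-\tfrac12.\tag{12}$$

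For $s\ge24|\Delta|$ this recursion is a contraction in operator norm, because its Lipschitz constant is at most $|r|+2s|\theta|\le1-s^2/4$. Hence $d_j$ forgets its initial value exponentially fast. In the bulk it is an exponentially localized operator on the sites $l<j$.

Differentiating Eq. (11) gives $\partial_\varphi M_L=iM_LX$, where $X=-(2/s)\sum_jq^{(j)}$ and $q^{(j)}$ is the translate of

$$q=-\frac s2\,(c_0^\dagger d_0+d_0^\dagger c_0)+\frac{\Delta s^2}{\cos(\theta/2)}\,\zeta_0z_0.\tag{13}$$

At $r=0$, $q$ is the energy density.

To show that $q$ is conserved, note that conjugation by a unitary on $\mathrm A$ only changes the initial value in the recursion. In terms of auxiliary matrix elements, the loss of memory then implies

$$(M_{ac})^\dagger M_{bd}=\delta_{cd}\,\Omega_{ab},\qquad X_{ab}=\delta_{ab}\bar X+O(1).$$

The first relation holds up to exponentially small terms. Here $\Omega_{ab}$ and $\bar X$ act on the chain, and $\sum_a\Omega_{aa}=1$. It follows that

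$$-iT^\dagger\partial_\varphi T=\sum_{a,b,d}(M_{aa})^\dagger M_{bd}X_{db}=\bar X+O(1).$$

The left side commutes with $H$, and the error is bounded in norm independently of $L$. Dividing by $L$, we obtain

$$\delta\langle q\rangle=0\quad\text{in every post-quench state.}\tag{14}$$

### B. Weak-coupling expansion

At $\Delta=0$, $d_0$ and $\zeta_0$ reduce to $d^0$ and $\zeta^0=d^{0\dagger}d^0-\frac12$. We also need the mirror mode $B$:

$$d^0=s\sum_{n\ge0}(-ir)^nc_{-n-1},\qquad B=s\sum_{n\ge0}(ir)^nc_{n+1}.\tag{15}$$

Their momentum kernels are $\xi(k)=s/(e^{ik}+ir)$ and $\bar\xi(k)$. Iterating Eq. (12) once and translating terms gives $q=q_0+\Delta q_1+\cdots$, with

$$q_1=-\big(r^2B^\dagger z_0d^0+irs\,B^\dagger c_0\zeta^0+\text{h.c.}\big)+s^2\zeta^0z_0.\tag{16}$$

The free part counts excitations with a Poisson weight:

$$\mu(r)\equiv\delta\langle q_0\rangle=\int_ke\,P_r\,m,\qquad P_r(k)=\frac{1-r^2}{1+r^2+2r\sin k}.\tag{17}$$

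For small $s$, it probes momenta at a distance of order $s^2$ from a Fermi point.

The central estimate, proved in Appendices B and C, is that uniformly for $24\eta\le s\le1$,

$$\delta\langle q\rangle=\mu(r)+\Delta\,\delta\langle q_1\rangle+O(\eta^{2+\kappa}),\qquad|\delta\langle q_1\rangle|\lesssim\eta\,s^{1/4}.\tag{18}$$

The same proof gives, in the Fermi sea,

$$|\langle q-q_0-\Delta q_1\rangle_0|\lesssim|\Delta|^{2+\kappa}+\Delta^2\ln(1/|\Delta|)\,s^{1/4}.\tag{19}$$

### C. Charges in the ground state

Let $\Delta=\cos\vartheta$ and $\sinh\lambda=\sin\vartheta\cot\varphi$. The ground state is a Bethe state whose real rapidities condense with density $[2\vartheta\cosh(\pi\lambda'/\vartheta)]^{-1}$ [15].

Its eigenvalue of $T$ is a sum of two products over rapidities [14]. The first is a pure phase. The second has modulus $|\tanh(\pi\lambda/2\vartheta)|^{L+o(L)}$ and drops out. Differentiating the phase gives

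$$\sqrt{1-\Delta^2r^2}\,\langle q\rangle=\frac{\Delta s^2}4-\int_{-\infty}^\infty\frac{\sin^2\vartheta\;d\lambda'}{2\vartheta\cosh(\pi\lambda'/\vartheta)\,[\cosh2(\lambda-\lambda')-\cos\vartheta]}.\tag{20}$$

Near $\vartheta=\pi/2$, both factors of this convolution and their first two derivatives decay at a rate of at least $3/2$. Since $s$ is comparable to $e^{-|\lambda|}$, at fixed $r$ we have

$$\langle q\rangle=\langle q_0\rangle_0+\Delta a_1(r)+O(\Delta^2s).$$

Expanding $q$ in norm at fixed $r$ then gives $\mu(r)=\Delta(a_1-\langle q_1\rangle_0)+o(\Delta)$. Because $\mu\ge0$ for both signs of $\Delta$, we must have $a_1=\langle q_1\rangle_0$. Consequently, $|\delta\langle q\rangle|$ in the ground state is bounded by the right side of Eq. (19).

### D. Excitations near the Fermi points

Set $\Lambda=0$ for post-quench states and $\Lambda=\ln(1/|\Delta|)$ for the ground state. In both cases Eq. (18) yields

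$$\mu(r)\lesssim(|\Delta|\eta+\Delta^2\Lambda)\,s^{1/4}+\eta^{2+\kappa}.\tag{21}$$

If $e(k)\le s^2$ and $r\sin k\le0$, then $eP_r\ge e/3s^2$. The excitation density in the shell $s^2/4<e\le s^2$ is therefore at most $12[\mu(r)+\mu(-r)]$.

We sum these shells, halving $s$ until it lies in $[24\eta,48\eta)$. The remaining window is split at $e=\eta^{2+\kappa/2}$. Below this value we use $m\le1$. Above it we use Eq. (21) and lose a factor $\eta^{-\kappa/2}$. The result is

$$\int_{e(k)\le\Gamma}m\lesssim(|\Delta|\eta+\Delta^2\Lambda)\,\Gamma^{1/8}+\eta^{2+\kappa}.\tag{22}$$

Taking $\Gamma=1$ gives $\eta^2\lesssim|\Delta|\eta+\Delta^2\Lambda+\eta^{2+\kappa}$. Since $\eta$ is small,

$$\eta^2\lesssim\Delta^2(1+\Lambda).\tag{23}$$

In particular, $\nu\le C\Delta^2$ at all times after the quench. By Eq. (5) and concavity, $A_1=O(\Delta^2\ln\Delta^{-2})$ and $A_{\alpha>1}=O(\Delta^2)$, also uniformly in time.

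## V. Equilibrium 1-Particle Entanglement

### A. Four-point functions in stationary states

The first two subsections apply to both the ground state and the steady states. We measure $H_0$ from its value in $|0\rangle$.

The commutator $[W,b(f)]$ is a sum of local cubic operators with square-summable coefficients. Odd operators on disjoint sites anticommute. The inequality $Y^\dagger Y\le\{Y^\dagger,Y\}$, a familiar device in work on correlation energies [16], thus gives

$$\|[W,b(f)]\|\lesssim\|f\|_2 .$$

Let $O_\beta=\prod_{i=1}^4b(e^{-\beta e}f_i)$ with $\|f_i\|_\infty\le1$. Since $[H_0,O_\beta]=\partial_\beta O_\beta$, stationarity implies

$$\partial_\beta\langle O_\beta\rangle=-\Delta\langle[W,O_\beta]\rangle .$$

In $[W,O_\beta]$, move the remaining annihilators to the right. By locality, each nested commutator is bounded by the product of the $L^2$ norms involved. Every term is then either a constant or ends in an annihilator.

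Using $\|e^{-\beta e}\|_2\lesssim(1+\beta)^{-1/2}$, we find $|\delta\langle[W,O_\beta]\rangle|\lesssim\eta(1+\beta)^{-3/2}$. Integration over $\beta$ gives

$$\langle O_0\rangle=-\Delta\langle O_0H_0^{-1}W\rangle_0+O(|\Delta|\eta).\tag{24}$$

We apply this to $q_1$. After normal ordering, the mixed terms are $O(\eta^2s^{-2})$ by Eq. (6), since $\|\xi\|_\infty\le2/s$. The terms with four annihilators or four creators are given by Eq. (24). Appendix D shows that their kernel is $(v/E)\sum_ie(k_i)P_r(k_i)$. With Eq. (8),

$$\delta\langle q_1\rangle=-2\Delta\int_ke\,P_r\,g+O(\eta^2s^{-2}).\tag{25}$$

### B. A lower bound at every momentum

Let $\Sigma$ be any measurable set of particle momenta. Define $Y$ as the combination of products of three creators that satisfies

$$Y|0\rangle=b(1_\Sigma)\int_0^\beta d\beta'\,e^{-\beta'H_0}W|0\rangle .$$

The kernel $v\,e^{-\beta'E}$ is a finite sum of products of bounded one-particle functions. Each term of the integrand is therefore a product $X$ of three creators, filtered by a bounded function of its total momentum.

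Normal ordering writes $\delta\langle X^\dagger X'_j\rangle$, with $X'_j$ a translate of such a product, as a sum of contractions multiplied by mixed expectation values. As a function of $j$, each factor is a matrix element of the translation group. It is thus the Fourier transform of a measure whose total variation is at most the product of two vector norms. This bound is $O(1)$ for a contraction and $O(\eta^2)$ for a mixed expectation value. Hence $\delta\langle Y^\dagger Y\rangle=O(\beta^2\eta^2)$, uniformly in $\Sigma$.

In $\langle Y^\dagger b(1_\Sigma)\rangle$, translation invariance moves the filter onto $b$, and Eq. (24) applies. Let $g^{(n)}$ denote Eq. (8) with the extra factor $(1-e^{-\beta E})^n$. Then

$$0\le\|b(1_\Sigma)+\Delta Y\|_*^2=\int_\Sigma\big[m-2\Delta^2g^{(1)}+\Delta^2g^{(2)}\big]+O\big(\Delta^2(\beta\eta+\beta^2\eta^2)\big).$$

The region $E<E_0$ has volume $O(E_0^3)$, so $2g^{(1)}-g^{(2)}$ differs from $g$ by $O(1/\beta)$ in $L^1$. Choose $\beta=\eta^{-1/2}$, and let $\Sigma$ be the set where $m<\Delta^2g$. Particle-hole symmetry then gives

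$$\int_k(\Delta^2g-m)_+\lesssim|\Delta|^{2+\kappa}.\tag{26}$$

### C. Ground-state entropies

The energy per site $\mathcal E(\Delta)$ is Eq. (20) at $r=0$, and it is smooth. By the Hellmann–Feynman theorem and Eq. (25) at $r=0$, $\mathcal E''(0)=-2\int_ke\,g$. Therefore

$$\int_ke\,m=\mathcal E-\Delta\mathcal E'-\mathcal E(0)=\Delta^2\int_ke\,g+O(|\Delta|^3).$$

Together with Eq. (26), this implies $\int_ke\,|m-\Delta^2g|\lesssim|\Delta|^{2+\kappa}$. We use this bound for $e>|\Delta|^{\kappa/2}$ and Eq. (22) for the remaining momenta, and find

$$\int_k|m-\Delta^2g|\lesssim|\Delta|^{2+\kappa}.\tag{27}$$

An estimate of this kind determines the entropies. For $\alpha>1$ the integrand in Eq. (5) is Lipschitz. For $\alpha=1$ we use $|\mathcal H(m)-\mathcal H(m')|\le\mathcal H(|m-m'|)$ and Jensen's inequality. The set where $\Delta^2g$ is of order one is exponentially small and can be ignored.

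Thus, whenever Eq. (27) holds with $g$ replaced by a function $0\le G\le4g$, we have $A_\alpha=\mathcal A_\alpha[G]+O(|\Delta|^{2+\kappa})$, where

$$\mathcal A_{\alpha>1}[G]=\frac{\alpha\,\Delta^2}{\alpha-1}\int_kG,\qquad\mathcal A_1[G]=\Delta^2\int_kG\,\big[1-\ln(\Delta^2G)\big].\tag{28}$$

The constants may now depend on $\alpha$. The choice $G=g$ proves Eq. (2).

## VI. 1-Particle Entanglement after a Quantum Quench

### A. Growth at finite times

Here $L\to\infty$ is taken at fixed $t$. The Heisenberg equation gives

$$b_k(t)|0\rangle=i\Delta\int_0^tdt'\,e^{-ie(k)(t-t')}\,[W,b_k](t')\,|0\rangle .$$

By the commutator bound of Sec. V A, $c_j(t')$ differs from its free evolution by $O(|\Delta|t')$ in norm. The same is then true of the local cubic operator $[W,c_j](t')$.

Replacing it by its free evolution changes the right side by $O(\Delta^2t^2)$ in the $k$-integrated vector norm. The resulting vector has momentum density $\Delta^2g_t$. Both vectors have norm $O(|\Delta|)$, using Eq. (23), so

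$$\int_k|m(k,t)-\Delta^2g_t(k)|\lesssim|\Delta|^3t^2.\tag{29}$$

It follows that $A_\alpha(t)=\mathcal A_\alpha[g_t]+O(|\Delta|^{2+\kappa})$ for $t\le|\Delta|^{-1/3}$. For $t\gg1$ in this window, the entropies are twice their ground-state values at leading order.

### B. Steady state

Combining Eqs. (14), (18) and (25), every steady state satisfies

$$\int_ke\,P_r\,(m-2\Delta^2g)=O(|\Delta|^{2+\kappa})\qquad\text{for }s\ge s_1\equiv|\Delta|^{1/10}.\tag{30}$$

The total number of excitations follows from the identity

$$\frac2\pi\int_{-1}^1\frac{dr}{s^2}\,e(k)P_r(k)=\frac2\pi\int_{-1}^1\frac{|\cos k|\,dr}{(r+\sin k)^2+\cos^2k}=1.\tag{31}$$

Restricting this integral to $s\ge s_1$ gives a weight in $[0,1]$ that differs from one by $O(s_1^2/e)$. The momenta with $e<s_1$ are controlled by Eq. (22). Integrating the error in Eq. (30) costs only a logarithm. Hence

$$\nu=2\nu_0+O(|\Delta|^{2+\kappa}).\tag{32}$$

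The charges also fix the shape of $m$. Consider any weak limit of the measures $m\,dk/\Delta^2$ as $\Delta\to0$. By Eq. (22), it has no weight at the Fermi points.

Since $P_r=1+2\sum_{n\ge1}r^n\cos n(k+\pi/2)$, Eq. (30) fixes all cosine coefficients about $-\pi/2$ of this limit multiplied by $e(k)$. The sine coefficients vanish because $m(k)=m(\pi-k)$. The limit is therefore $2g\,dk$, and for every interval $I$,

$$\int_Im=2\Delta^2\int_Ig+o(\Delta^2).\tag{33}$$

### C. Steady-state entropies

A finite momentum resolution amounts to averaging $m$ over a fixed set of bins, which we choose with $\pm\pi/2$ among their edges. Equations (32) and (33) then give

$$A_\alpha^{\rm bin}=\mathcal A_\alpha[2g^{\rm bin}]+o(\Delta^2),\tag{34}$$

where $g^{\rm bin}$ is the bin average of $g$. For $\alpha>1$ the leading term is $2\alpha\nu_0/(\alpha-1)$, independently of the bins. For $\alpha=1$ the leading term $2\nu_0\ln\Delta^{-2}$ is also independent of them.

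Binning can only increase the entropy, so refining the bins bounds the unbinned entropy from above. A lower bound follows from Eq. (26), because the entropy increases with $m$ for $m<1/2$ and the set where $m>1/2$ has measure $O(\Delta^2)$. Thus, for $\alpha\ge1$,

$$\mathcal A_\alpha[g]-o(\Delta^2)\le A_\alpha\le\mathcal A_\alpha[2g]+o(\Delta^2).\tag{35}$$

We expect the upper bound to be attained. We have not proved this, since our estimates do not exclude structure in $m(k)$ on scales that vanish with $\Delta$.

## VII. Comparison with Luttinger Liquid Theory

In Ref. [4], the free 1-RDM is multiplied by $(1+x^2/\varepsilon^2)^{-\gamma^2/2}$. With $K=\pi/[2\arccos(-\Delta)]$, the exponent is

- $\gamma^2=(K+K^{-1}-2)/2\simeq2\Delta^2/\pi^2$ in equilibrium;
- $\gamma^2=(K-K^{-1})^2/4\simeq4\Delta^2/\pi^2$ in the steady state.

To first order in $\gamma^2$, this factor transfers a momentum $Q$ with probability density $\gamma^2e^{-\varepsilon|Q|}/2|Q|$. The fraction of fermions leaving the Fermi sea is then

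$$\nu_{\rm LL}=\gamma^2\int_0^\infty\frac{dQ}Q\,e^{-\varepsilon Q}\min\Big(\frac Q\pi,1\Big)=\gamma^2\Big[\frac{1-e^{-\pi\varepsilon}}{\pi\varepsilon}+E_1(\pi\varepsilon)\Big].\tag{36}$$

The leading bosonized entropies are $\alpha\nu_{\rm LL}/(\alpha-1)$ for $\alpha>1$ and $\nu_{\rm LL}\ln\Delta^{-2}$ for $\alpha=1$.

At leading order, Eqs. (1) and (32) both read $\nu=(2\ln2-1)\gamma^2$, each with its own exponent. Equating this to Eq. (36) gives Eq. (3). The solution is unique because $\nu_{\rm LL}$ decreases with $\varepsilon$.

As $V\to0$, a cutoff fitted to the entropy therefore tends to the same $\varepsilon_0$ for every $\alpha\ge1$. This holds in the ground state, on the plateau of Sec. VI A, and in the steady state at fixed resolution. For the von Neumann entropy, the $O(\Delta^2)$ term in Eq. (28) leaves a correction of order $1/\ln\Delta^{-2}$. The value $0.84$, fitted in Ref. [4] to von Neumann data at finite coupling, lies within 4% of $\varepsilon_0$.

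The exact result also shows what a single cutoff cannot capture. At a distance $Q\to0$ from a Fermi point, Eq. (10) gives

$$\pi^2g=\ln(2/Q)+1-\pi^2/6+o(1).$$

Bosonization, averaged over the two sides of the Fermi point, gives $-\ln(\varepsilon Q)-\gamma_E$ instead, with $\gamma_E$ Euler's constant. Matching the singularity requires

$$\varepsilon_F=\tfrac12\,e^{\pi^2/6-1-\gamma_E}\approx0.535.\tag{37}$$

No single cutoff reproduces both the entropy and the amplitude of the Fermi-point singularity, even at second order.

## VIII. Conclusion

We have determined the one-particle entanglement of the half-filled $J$-$V$ chain at weak coupling without adjustable parameters. The conserved charges keep the excitation density of order $V^2$ at all times after the quench. They also force the steady-state distribution of excitations to be twice that of the ground state at leading order. This accounts for the common cutoff observed numerically and fixes its limiting value.

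Two questions remain open. Closing the gap in Eq. (35) appears to require charges that resolve arbitrarily narrow momentum intervals away from the Fermi points. The third-order term would describe the asymmetry between attractive and repulsive interactions, and would test whether the two cutoffs continue to agree.

## Appendix A: Evaluation of $g(k)$

For $|k|<\pi/2$, set $u=k-x$, $\beta=\pi/4+k/2$ and $\mathcal L(x)=\ln[\sin\beta/\cos(\beta-x)]$. Performing the $w$ integral in Eq. (8) gives $\pi^2g=2[I(k)+I(-k)]$, with

$$I(k)=\int_0^\beta dx\,\frac{\sin^2u}{\cos^2x}\Big[\frac{\cos x}{\cos u+\sin x}-\Big(\frac\pi2-x\Big)+\mathcal L\cot u\Big].$$

Use $\cos u+\sin x=2\sin\beta\cos(\beta-x)$, and expand $\sin u$ and $\cos u$ in terms of $k$ and $x$. Then $I=I_0+I_1\cos2k+I_2\sin2k$, where

$$\begin{aligned}I_0={}&\frac{\beta\cos3\beta}{2\sin\beta}-\big(2\cos^2\beta+\tfrac12\big)\ln\cos\beta-\cos^2k\,\big[(\tfrac\pi2-\beta)\tan\beta-\ln\cos\beta\big]\\&-\sin k\cos k\,\big[\beta+\tan\beta\ln\sin\beta+2\cot\beta\ln\cos\beta\big],\\I_1={}&\int_0^\beta\big(\tfrac\pi2-x-\mathcal L\tan x\big)\,dx,\qquad I_2=\int_0^\beta\big[(\tfrac\pi2-x)\tan x+\mathcal L\big]\,dx.\end{aligned}$$

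Under $k\to-k$ we have $\beta\to\pi/2-\beta$, and

$$\begin{aligned}I_0(k)+I_0(-k)&=\tfrac12\ln(2/\cos k)+\tfrac12F'(k)-\pi\cos k,\\I_1(k)+I_1(-k)&=5\pi^2/24-k^2/2,\\I_2(k)-I_2(-k)&=F(k).\end{aligned}$$

The last two relations follow by differentiation. Their constants are fixed at $k=\pi/2$, using $\int_0^{\pi/2}\tan x\ln\sin x\,dx=-\pi^2/24$, and at $k=0$, respectively. This proves Eq. (10).

## Appendix B: Number Fluctuations

Write $c_j=p_j+h_j^\dagger$ in terms of particle and hole annihilators. For a block of $n$ sites,

$$Z_n\equiv\sum_{l=1}^nz_l=\sum_l(p_l^\dagger p_l-h_l^\dagger h_l)+\Pi+\Pi^\dagger,\qquad\Pi=\sum_lh_lp_l .$$

Let $\mathsf P$ project onto $|k|>\pi/2$, let $\mathsf Q=1-\mathsf P$, and let $\chi$ project onto the block. The kernel of $\Pi$ is $\Xi=\mathsf Q\chi\mathsf P$. Since $|\mathsf P_{lj}|\le1/(\pi|l-j|)$,

$$\sigma^2\equiv\mathrm{tr}\,\Xi^\dagger\Xi=\sum_{l\ \rm in,\ j\ out}|\mathsf P_{lj}|^2\lesssim\ln(n+1).$$

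The identity $\Xi=\Xi\chi\mathsf P+\mathsf Q\chi\Xi$ gives $\Pi=\sum_l[(c^\dagger\Xi)_l\,p_l-(\Xi c)_l\,h_l]$. From the Cauchy–Schwarz inequality and $[\Pi,\Pi^\dagger]\le\sigma^2$,

$$\|\Pi\|_*\le2\sigma\sqrt{n\nu},\qquad\|\Pi^\dagger\|_*\le\sigma+\|\Pi\|_*.\tag{B1}$$

We also need $\langle|Z_n|\rangle=\langle\mathrm{sgn}(Z_n)Z_n\rangle$. Let $p_l^{\rm out}$ be the part of $p_l$ supported outside the block, so that $\sum_l\|p_l^{\rm out}\|^2=\sigma^2$. The inside part lowers $Z_n$ by one, and the outside part commutes with it. Hence

$$\|p_l\,\mathrm{sgn}(Z_n)-\mathrm{sgn}(Z_n+1)\,p_l\|\le2\|p_l^{\rm out}\| .$$

This gives $|\sum_l\langle\mathrm{sgn}(Z_n)p_l^\dagger p_l\rangle|\le n\nu+2\sigma\sqrt{n\nu}$, and likewise for holes. For $n\nu\le1$ we conclude

$$\|Z_n\|_*\lesssim\sigma+n\sqrt\nu,\qquad\langle|Z_n|\rangle\lesssim\sigma.\tag{B2}$$

## Appendix C: Proof of Eqs. (18) and (19)

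Let $\tau$ be the shift $c_j\to i\,\mathrm{sgn}(r)\,c_{j+1}$, with either sign at $r=0$. It leaves the state invariant. For $s\ge24\eta$, it changes each of $d_0$, $d^0$ and $B$ by $O(s)$ in norm.

With $\bar Y=n^{-1}\sum_{j=0}^{n-1}\tau^jY$, invariance implies

$$|\langle X^\dagger Y\rangle|\le\|X\|_*\|\bar Y\|_*+n\,\|\tau X-X\|_*\|Y\|_*.\tag{C1}$$

All block lengths below are rounded to integers.

### 1. The first-order term

A contraction of $c_0^{(\dagger)}$ with $d^0$ or $B$ is bounded by $\|\xi\|_1\lesssim s\ln(2/s)$. By Eq. (6), every nonconstant term of the normal-ordered $q_1$ that has a prefactor $s$, or contains such a contraction, is $O(\eta s\ln(2/s))$.

Since $\langle z_0\rangle=0$, only ${:}B^\dagger z_0d^0{:}$ remains. Its $p_0^\dagger p_0$ and $h_0^\dagger h_0$ parts are $O(\eta^2)$. For its pair parts, Eqs. (C1) and (B1) with $Y=h_0p_0$ give the bound $\eta(\sigma n^{-1/2}+ns)$. Choosing $n=s^{-2/3}$ proves the second statement in Eq. (18).

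### 2. The remainder for $s\ge\eta^{1/10}$

Insert $e^{i\theta\zeta}=\sqrt{1-\Delta^2r^2}+2i\Delta r\zeta$, and the same identity for $z$, into Eq. (12), and iterate. The coefficient of $\Delta^n$ in $d_0$ is a polynomial of degree $2n+1$ in the lattice fermions. The absolute values of its coefficients sum to $O(s^{-1-2n})$.

By Eq. (6), the second-order term contributes $O(\Delta^2\eta s^{-4})$ to $\delta\langle q\rangle$. By the contraction property, the rest is $O(|\Delta|^3s^{-6})$ in norm. Both are $O(\eta^{2.4})$.

### 3. The remainder for small $s$

We spread the phase $\theta z_j$ over many sites, using a lattice version of the transformation familiar from the x-ray edge problem [17]. Set $\ell=\eta^{-1.01}$ and

$$\Phi_j=\sum_{l=0}^{\ell-1}\Big(1-\frac l\ell\Big)z_{j+l},\qquad\bar z_j=\Phi_{j+1}-\Phi_j+z_j=\frac1\ell\sum_{l=1}^\ell z_{j+l}.$$

Define $y=\eta\max_{n\le\ell}\|Z_n\|_*$. Then $\eta/2\le y\lesssim\eta^{0.99}$ by Eq. (B2), and $\|\theta\Phi_j\|_*\lesssim y$.

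The operator $D_j=e^{i\theta\Phi_j}d_j$ obeys $D_{j+1}=-irD_j+sc_j+R_j$, where

$$R_j=-ir\,(e^{i\theta\bar z_j}-1)D_j+s\,(e^{i\theta(\Phi_{j+1}+\zeta_j)}-1)c_j .$$

In each term the two factors commute, so $\|R_j\|_*\lesssim y/\ell+sy\lesssim sy$. For $\mathcal D=D_0-d^0$ and $\mathcal D'=d_0-d^0$, summing the recursion gives

$$\|\mathcal D\|_*,\ \|\mathcal D'\|_*\lesssim y/s,\qquad\|\tau\mathcal D-\mathcal D\|_*\lesssim sy,\qquad\|\tau\mathcal D'-\mathcal D'\|_*\lesssim y.\tag{C2}$$

Translation invariance gives $s\langle c_0^\dagger\mathcal D\rangle=\langle B^\dagger R_0\rangle$. With $\Theta=\Phi_1+\zeta_0$ and $Y=(e^{i\theta\Phi_0}-1)c_0$, we obtain the exact identity

$$s\langle c_0^\dagger\mathcal D'\rangle=-ir\langle B^\dagger D_0(e^{i\theta\bar z_0}-1)\rangle+s\langle B^\dagger c_0(e^{i\theta\Theta}-1)\rangle+s\langle Y^\dagger D_0\rangle.\tag{C3}$$

We compare each term with its first-order value.

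*First term.* The operator $B^\dagger D_0$ is the sum of a part that conserves $Z_\ell$ and a part that raises it by one. Decomposing the state into eigenspaces of $Z_\ell$ bounds the term by

$$C|\theta|\,\frac{1+\langle|Z_\ell|\rangle}{\ell}\lesssim\eta^{2.01}\ln(1/\eta).$$

The same bound holds for its first-order value $\theta r\langle B^\dagger\bar z_0d^0\rangle$.

*Second term.* Write $e^{i\theta\Theta}-1-i\theta\Theta=\Theta G\Theta$, where $\|G\|\le\theta^2/2$. Since $\|[\Theta,B]\|\le1$, linearizing the exponential costs $O(sy^2)$.

Next we replace $\zeta_0$ by $\zeta^0$, using $\zeta_0-\zeta^0=d_0^\dagger\mathcal D'+\mathcal D'^\dagger d^0$. The $\tau$ averages of $B^\dagger c_0d^0$ and $d_0c_0^\dagger B$ have norm $O(n^{-1/2}+ns)$. Equations (C1) and (C2), with $X=\mathcal D'$ and $n=s^{-1/2}$, show that this replacement costs $O(y^2s^{1/4})$.

*Third term.* As above, $s\langle Y^\dagger d^0\rangle=-i\theta s\langle c_0^\dagger\Phi_0d^0\rangle+O(sy^2)$. It remains to bound $s\langle Y^\dagger\mathcal D\rangle$.

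The translates of $Y$ are $Y_j=c_j(e^{i\theta\Psi_j}-1)$, where $\Psi_j=\Phi_j-z_j-\frac12$ involves only sites beyond $j$. For $i<j<i+\ell$,

$$\{Y_i^\dagger,Y_j\}=\big(e^{i\theta[1-(j-i)/\ell]}-1\big)\,c_i^\dagger c_j\,e^{-i\theta\Psi_i}\,(e^{i\theta\Psi_j}-1).$$

Replacing $e^{-i\theta\Psi_i}$ by one costs $O(\eta y^2)$ per pair. The remaining sum over $i$ is linear in $c_i^\dagger$ and has norm $O(\eta\sqrt n)$. Including the diagonal terms,

$$\|\bar Y\|_*^2\le\langle\{\bar Y^\dagger,\bar Y\}\rangle\lesssim y^2/n+\eta y/\sqrt n+\eta y^2 .$$

Equation (C1) with $X=\mathcal D$ and $n=1/s$ now gives $s|\langle Y^\dagger\mathcal D\rangle|\lesssim y^2s^{1/4}$.

*Sum of the three terms.* In the sum of the first-order values, insert $\bar z_0=z_0+\Phi_1-\Phi_0$. The terms containing $\Phi$ are

$$i\theta\langle B^\dagger\Phi_1(-ird^0+sc_0)\rangle-i\theta\langle(-irB^\dagger+sc_0^\dagger)\Phi_0d^0\rangle .$$

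They are translates of each other and cancel. What remains is $\theta r\langle B^\dagger z_0d^0\rangle+i\theta s\langle B^\dagger c_0\zeta^0\rangle$, in agreement with Eq. (16).

Finally, $\theta=2\Delta r+O(|\Delta|^3)$, and replacing $\zeta_0$ by $\zeta^0$ in the last term of Eq. (13) costs $O(\eta ys)$. Altogether,

$$|\langle q-q_0-\Delta q_1\rangle|\lesssim\eta^{2.01}\ln(1/\eta)+y^2s^{1/4}.\tag{C4}$$

For $s\le\eta^{1/10}$, the right side is $O(\eta^{2.005})$, both in the given state and in $|0\rangle$. This completes the proof of Eq. (18). In $|0\rangle$ we may take $\eta=|\Delta|$, and Eq. (B2) gives $y^2\lesssim\Delta^2\ln(1/|\Delta|)$. This proves Eq. (19).

## Appendix D: Four-Fermion Kernel of $q_1$

Write $\xi_i=\xi(k_i)$. The coefficient of $c_{k_1}^\dagger c_{k_2}^\dagger c_{k_3}c_{k_4}$ in Eq. (16) is

$$-r^2(\xi_1\xi_4+\bar\xi_1\bar\xi_4)-irs\,\bar\xi_2\xi_3(\xi_1-\bar\xi_4)+s^2\bar\xi_1\xi_4 .$$

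At $r=0$ this is the kernel of $W$.

On the momentum shell, put $k_{1,2}=x\pm u$ and $k_{4,3}=x\pm w$, and define $a=s^2\cos x$ and $t_u=(1+r^2)\sin x+2r\cos u$. Then

$$\xi_1-\xi_2=\frac{-2is\sin u}{a+it_u},\qquad\xi_1\bar\xi_2-\xi_2\bar\xi_1=\frac{-4is^2\sin u\,(\cos u+r\sin x)}{a^2+t_u^2}.$$

Antisymmetrizing in $(1,2)$ and in $(3,4)$ gives $4\sin u\sin w$ multiplied by

$$\mathcal R=s^2\,\frac{(1+r^2)(a^2-t_ut_w)+s^4(t_u+t_w)\sin x}{(a^2+t_u^2)(a^2+t_w^2)}.$$

On the other hand, $f_i=P_r(k_i)\cos k_i$ satisfies

$$f_1+f_2=\frac ar\,\frac{(1+r^2)t_u-s^4\sin x}{a^2+t_u^2}.$$

Subtracting the same expression with $u\to w$ shows that

$$\mathcal R=\frac{f_1+f_2-f_3-f_4}{\cos k_1+\cos k_2-\cos k_3-\cos k_4}.$$

For two particles and two holes, this equals $\sum_ie(k_i)P_r(k_i)/E$, as used in Eq. (25).
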